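\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\rs}{\sqrt{-7}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Frey motive of rank eleven]{A Frey motive of rank eleven and a Lebesgue--Nagell equation with a free fourth power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
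$$x^2+7^{2k+1}z^4=y^n,\qquad x\neq0,\quad \gcd(7x,z)=1,$$
whose case $z=1$ was studied by Koutsianas and by Bennett and Siksek. We prove that it has no solutions when $n$ exceeds an absolute constant, and that up to scaling by powers of $7$ it has only finitely many solutions with $n\geq5$. No congruence condition on $n$ or $k$ is needed. The proof applies the modular method to a motive of rank $11$ and ends with quadratic reciprocity.
\end{abstract}

\maketitle

\section{Introduction}

The Lebesgue--Nagell equation $x^2+D=y^n$, $n\geq3$, has been solved for $1\leq D\leq100$ \cite{BMS} and for many families in which $D$ is composed of a fixed finite set of primes. For $D>0$ the difficult solutions are those with $y$ even, because the primitive divisor theorem \cite{BHV} does not apply to them. The first family in which they occur is
\begin{equation}\label{eq:LN}
x^2+7^{2k+1}=y^n.
\end{equation}
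Koutsianas \cite{Kou} treated $n=3,4,5$, and used the symplectic argument to exclude the larger primes $n$ in four classes modulo $24$, which depend on $k$ modulo $3$. Bennett and Siksek \cite[Theorem 1]{BS} then settled all $n\geq3$. They showed that the solutions with $7\nmid x$ are those given by
\begin{equation}\label{eq:list}
\begin{gathered}
1^2+7=2^3,\quad 3^2+7=2^4,\quad 5^2+7=2^5,\quad 11^2+7=2^7,\\
13^2+7^3=2^9,\quad 181^2+7=2^{15}.
\end{gathered}
\end{equation}
Their bound for $n$ comes from linear forms in logarithms, and so depends on the primes dividing $D$.

Here we multiply $D$ by an arbitrary fourth power, so that its prime factors are no longer restricted. We call a solution \textit{non-trivial} when $x\neq0$.

\begin{theorem}\label{thm:main}
The non-trivial solutions $(x,y,z,k,n)$ of
\begin{equation}\label{eq:main}
x^2+7^{2k+1}z^4=y^n,\qquad x,y,z,k,n\in\ZZ,\ \gcd(7x,z)=1,\ k\geq0,
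\end{equation}
with $n\geq5$ lie in finitely many families $(7^{nt}x,7^{2t}y,z,k+nt,n)$, $t\geq0$. In particular, there is an absolute constant $n_0$ such that \eqref{eq:main} has no non-trivial solution with $n>n_0$.
\end{theorem}

The range $n\geq5$ is optimal. Indeed, $x^2=y^4-7$ has infinitely many rational points, since $(x,y)=(3,2)$ maps to the point $(4,6)$ of infinite order on $Y^2=X^3-7X$. For higher powers of $z$ we obtain a statement covering every $n\geq3$.

\begin{theorem}\label{thm:second}
For all sufficiently large $m$, every non-trivial solution of
$$x^2+7^{2k+1}z^{8m}=y^n,\qquad \gcd(7x,z)=1,\ k\geq0,\ n\geq3,$$
has $z=\pm1$. Hence the solutions with $7\nmid x$ are those given by \eqref{eq:list}.
\end{theorem}

Equation \eqref{eq:main} is a generalized Fermat equation of signature $(2,4,n)$. The equations $x^4+dy^2=z^n$ were solved for large prime $n$ by Ellenberg \cite{Ell} for $d=1$, by Dieulefait--Jim\'enez Urroz \cite{DJ} for $d=2,3$, and by Pacetti--Villagra Torcomian \cite{PV} for $d=5,6,7$, in each case with a Frey $\QQ$-curve. For \eqref{eq:main} this method is obstructed. The last two identities in \eqref{eq:list} give Frey curves without complex multiplication which behave locally like the curve of a solution with $y$ even. Against such an obstruction the symplectic argument excludes only some congruence classes of exponents, as in \cite{Kou,GPV}.

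The Frey curve degenerates at $2$ as soon as $v_2(y^n)>8$, so it cannot tell $2^{15}$ from a high power of an even number. We use instead a hypergeometric motive of rank $11$, for which the threshold is $24$. We prove that it is automorphic and lower its level modulo $n$. The resulting cusp form, reduced modulo $11$, produces a quadratic extension of an explicit field of degree $11$, and this extension violates quadratic reciprocity.

The use of rigid local systems as Frey objects is due to Darmon \cite{Dar}, in rank two. The passage from the exponent to a fixed small prime also appears there and, in a form closer to ours, in the work of Billerey--Chen--Dieulefait--Freitas \cite{BCDF}. Quadratic reciprocity was combined with the modular method by Chen--Siksek \cite{CS}. Our last step works because the Lucas pair $(1\pm\rs)/2$ has many terms without primitive divisors \cite{BHV}. It is special to the prime $7$, and we do not obtain the analogue of Theorem \ref{thm:main} for general $D$. We also do not compute $n_0$ or list the solutions with $n\leq n_0$.

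Section \ref{sec:modular} collects the automorphy theorems we need. Section \ref{sec:prelim} reduces \eqref{eq:main} to two equations in coprime integers and carries out the reciprocity calculation. Section \ref{sec:small} deals with bounded exponents. The two equations are treated in Sections \ref{sec:a} and \ref{sec:b}. All calculations made in this paper can be checked by hand.

\section{Modular method}\label{sec:modular}

We write $G_F$ for the absolute Galois group of $F$ and $\epsilon$ for the $\ell$-adic cyclotomic character, of Hodge--Tate weight $-1$. Frobenius elements are geometric. The semisimplified reduction of a representation $\rho$ is $\bar\rho$.

Let $F$ be a totally real or CM field, with complex conjugation $c$. By a \textit{cusp form} over $F$ we mean a cuspidal automorphic representation $\Pi$ of $\GL_{11}(\mathbb A_F)$ which has the infinitesimal character of the trivial representation and satisfies $\Pi^c\simeq\Pi^\vee$. There are finitely many of each conductor. For each $\ell$ fix $\overline\QQ_\ell\simeq\mathbb C$. Then $\Pi$ has an $\ell$-adic representation $r_\ell(\Pi)$, with Hodge--Tate weights $0,\dots,10$, which is compatible with the local Langlands correspondence at every finite place (\cite[Theorem 2.1.1]{BLGGT}, \cite{Car}). Such representations are called \textit{automorphic}.

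If $\Pi$ is unramified at $v$, let $P_v(\Pi)$ be the characteristic polynomial of $\Frob_v$, or of crystalline Frobenius when $v\mid\ell$. It is independent of $\ell$, and its roots are algebraic integers of absolute value $(Nv)^5$. The coefficients of these polynomials generate a number field, which is unchanged if finitely many $v$ are omitted \cite{Clo}.

Call $\rho:G_F\to\GL_{11}(\overline\QQ_\ell)$ \textit{polarized} if it is unramified almost everywhere and $\rho^c\simeq\rho^\vee\epsilon^{-10}$. As $11$ is odd, the sign conditions of \cite{BLGGT} are automatic. If $F'/F$ is a soluble Galois extension, totally real or CM, and $\rho|_{G_{F'}}$ is irreducible, then a polarized $\rho$ is automorphic if and only if $\rho|_{G_{F'}}$ is \cite[Lemma 2.2.2]{BLGGT}.

\begin{proposition}[{\cite[Theorem 5.4.1]{BLGGT}}]\label{prop:pot}
An irreducible polarized weakly compatible system of representations of $G_\QQ$ with Hodge--Tate weights $0,\dots,10$ becomes automorphic over some totally real Galois extension of $\QQ$.
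\end{proposition}

We call $\rho$ \textit{ordinary} if at each place above $\ell$ it is upper triangular, with diagonal $1,\epsilon^{-1},\dots,\epsilon^{-10}$ on an open subgroup of inertia. Put $\FF=\overline\FF_\ell$. A finite group $H\subset\GL_{11}(\FF)$ is \textit{adequate} if its semisimple elements span $M_{11}(\FF)$ and $H^1(H,\FF)=H^1(H,M_{11}(\FF)/\FF)=0$. This is the definition of \cite[Definition 2.20]{Tho17} and \cite{GHT}, which allows $\ell$ to divide the dimension.

\begin{proposition}\label{prop:lift}
Let $F$ be an imaginary CM field and $\ell$ an odd prime. Let $\rho,\rho'$ be ordinary polarized representations of $G_F$ with $\bar\rho\simeq\bar\rho'$. Assume that $\bar\rho(G_{F(\zeta_\ell)})$ is adequate and that $\zeta_\ell$ is not in the field cut out by $\bar\rho$. If $\rho'$ is automorphic and potentially crystalline, then $\rho$ is automorphic.
\end{proposition}

This is \cite[Theorem 9.1]{Tho12}, as extended in \cite[\S7, Corollary 7.3]{Tho17}. The cusp form attached to $\rho'$ is ordinary by \cite[\S2.1]{BLGGT}. Next we state level lowering over the field $K=\QQ(\rs)$.

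\begin{proposition}\label{prop:lower}
Let $\ell>24$ and let $\rho$ be an automorphic $\ell$-adic representation of $G_K$, crystalline above $\ell$. Assume that $\bar\rho$ is unramified outside $14\ell$ and irreducible on $G_{K(\zeta_\ell)}$. Then $\bar\rho\simeq\bar r_\ell(\Pi)$ for a cusp form $\Pi$ over $K$ which is unramified outside $14$ and has the same inertial types as $\rho$ above $2$ and $7$.
\end{proposition}

Indeed, $\rho$ is in the Fontaine--Laffaille range, hence potentially diagonalizable. A lift of $\bar\rho$, unramified outside $14\ell$ and on the same local components as $\rho$ above $2,7,\ell$, exists by \cite[\S5]{BG}, which removes the splitting hypothesis from \cite[Theorem 4.4.1]{BLGGT}. It is automorphic by \cite[Theorem 4.2.1]{BLGGT}.

Recall that a crystalline representation of $G_{\QQ_\ell}$ with Hodge--Tate weights $0,\dots,10$ is ordinary exactly when its Frobenius has slopes $0,\dots,10$.

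\begin{lemma}\label{lem:ord}
Let $\rho:G_{\QQ_{11}}\to\GL_{11}(\QQ_{11})$ be crystalline with Hodge--Tate weights $0,\dots,10$. If all eigenvalues of inertia on $\bar\rho$ lie in $\FF_{11}$, then $\rho$ is ordinary.
\end{lemma}

\begin{proof}
The filtration has length less than $11$, so the theory of \cite{FL} applies. Let $\Lambda$ be a strongly divisible lattice, with Frobenius $\varphi$. Over $\overline\FF_{11}$, a simple subquotient of $\Lambda/11\Lambda$ of rank $h$ and weights $i_0,\dots,i_{h-1}$ contributes to $\bar\rho^\vee$ a fundamental character of level $h$ raised to the power $\sum i_j11^j$ \cite[Th\'eor\`eme 5.3]{FL}. The $i_j$ are distinct, so this has values in $\FF_{11}$ only if $h=1$.

Thus all simple subquotients have rank one. On the one of weight $0$ the map $\varphi$ is bijective, so $\varphi$ has a unit eigenvalue. The unit root part $\Lambda_0$ is then a complement to $\mathrm{Fil}^1\Lambda$. The quotient $\Lambda/\Lambda_0$ is strongly divisible with weights $1,\dots,10$, and we repeat the argument with $\varphi/11$. The slopes are therefore $0,\dots,10$.
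\end{proof}

\section{Preliminaries}\label{sec:prelim}

Let $\chi_K$ be the quadratic character of $K=\QQ(\rs)$, and put
$$\varpi=\frac{1+\rs}2,\qquad \mu=\frac{\varpi}{\bar\varpi}=\frac{-3+\rs}4,\qquad U_b=\frac{\varpi^b-\bar\varpi^b}{\rs},\qquad V_b=\varpi^b+\bar\varpi^b.$$
A solution is \textit{primitive} if the two terms on the left of the equation are coprime.

\begin{lemma}\label{lem:split}
Let $(x,y,z,k,n)$ be a non-trivial solution of \eqref{eq:main} and let $s=v_7(y)$. Division by $7^{ns}$ gives a non-trivial primitive solution, with the same $z$ and $n$, of one of the equations
\begin{equation}\label{eq:a}
x^2+7^{2k+1}z^4=y^n,
\end{equation}
\begin{equation}\label{eq:b}
7x^2+z^4=y^n.
\end{equation}
\end{lemma}

\begin{proof}
The integers $2v_7(x)$ and $2k+1$ are different, so the smaller one equals $ns$. We get \eqref{eq:a} if it is the first and \eqref{eq:b} if it is the second.
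\end{proof}

\begin{lemma}\label{lem:lucas}
If $b\geq1$ and $|U_b|$ is a power of $7$ times a square, then $b$ is odd or $b=2$.
\end{lemma}

\begin{proof}
Let $b=2r$, so that $U_b=U_rV_r$. Both factors are odd and $V_r^2+7U_r^2=2^{r+2}$, so $\gcd(V_r,7U_r)=1$. Hence $V_r=\pm s^2$ and $U_r=\pm7^it^2$. Then $2^{r+2}=s^4+7^{2i+1}t^4\equiv8\pmod{16}$, and $r=1$.
\end{proof}

\subsection{A field of degree eleven}\label{sec:field}

Let $T$ be the norm one torus of $K/\QQ$. The group $G_\QQ$ acts on $T[11]$ by the surjective character
$$\nu=\omega\chi_K:G_\QQ\to\FF_{11}^*,$$
where $\omega$ is the cyclotomic character modulo $11$. It cuts out the totally real field $M=K(\zeta_{11})^+$. Suppose $u\in T(\QQ)\subset K^*$ is not an eleventh power, and $\lambda^{11}=u$. Then $L_u=\QQ(\lambda+\lambda^{-1})$ is totally real of degree $11$. Its embeddings correspond to the eleventh roots of $u$ in $T$, which $G_\QQ$ permutes through the full affine group of $\FF_{11}$, with linear part $\nu$.

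We put $L=L_\mu=\QQ(w)$, where $w=\theta+\theta^{-1}$ and $\theta^{11}=\mu$. The element $w$ is integral away from $2$. We record the splitting of four primes.
\begin{itemize}
\item $2$ is totally ramified, because $v_\varpi(\mu)=1$.
\item $11$ is totally ramified, because $U_{10}=-11$ shows that $\mu$ is not an eleventh power in $\QQ_{11}$.
\item $3$ is the product of two primes of degrees $1$ and $10$, because $\nu(\Frob_3)$ generates $\FF_{11}^*$.
\item $7=\fq_0\fq_1^2$ with residue degrees $1$ and $5$, because $\mu\equiv1\pmod{\rs}$ and $7$ is a primitive root modulo $11$. The residues of $w$ are $2$ and $\zeta_{11}+\zeta_{11}^{-1}$.
\end{itemize}

For $j\geq3$ let $\Psi_j$ be the minimal polynomial of $2\cos(2\pi/j)$, and put
$$G=-\Psi_3\Psi_4\Psi_6\Psi_8\Psi_{13}\Psi_{30},\qquad \beta=G(w).$$

\begin{lemma}\label{lem:beta}
The element $\beta$ has the following properties.
\begin{enumerate}[(i)]
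\item The only odd prime at which it has odd valuation is the prime of degree one above $3$.
\item It is totally positive.
\item It is a non-square unit at $\fq_0$ and a square unit at $\fq_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Psi_j(w)=\theta^{-\deg\Psi_j}\prod(\theta-\zeta)$, where $\zeta$ runs over the primitive $j$-th roots of unity. For $11\nmid j$, multiplying over the eleven values of $\theta$ gives $N_{L/\QQ}\Psi_j(w)=\Psi_j(\mu+\mu^{-1})=\Psi_j(-3/2)$. The values we need are
$$
\begin{array}{c|cccccc}
j&3&4&6&8&13&30\\ \hline
\Psi_j(-3/2)&-1/2&-3/2&-5/2&1/4&-1/64&-5/16\\
\Psi_j(2)&3&2&1&2&13&1
\end{array}
$$
Since $\Psi_6(w)=w-1$ and $\Psi_{30}(1)=-5$, the same prime above $5$ divides $\Psi_6(w)$ and $\Psi_{30}(w)$. This proves (i).

On $[0,1/2]$ the function $G(2\cos2\pi t)$ starts negative and changes sign at the fifteen fractions with denominator $3,4,6,8,13$ or $30$. It is therefore positive on the intervals
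\begin{equation}\label{eq:intervals}
\begin{gathered}
(\tfrac1{30},\tfrac1{13}),\quad(\tfrac18,\tfrac2{13}),\quad(\tfrac16,\tfrac3{13}),\quad(\tfrac7{30},\tfrac14),\\
(\tfrac4{13},\tfrac13),\quad(\tfrac{11}{30},\tfrac38),\quad(\tfrac5{13},\tfrac{13}{30}),\quad(\tfrac6{13},\tfrac12],
\end{gathered}
\end{equation}
and nowhere else. Write $\mu=e^{2\pi i\vartheta}$. As $\cos(10\pi/13)=-0.7485\ldots>-3/4>\cos(4\pi/5)$, we may take $5/13<\vartheta<2/5$. The conjugates of $w$ are the numbers $2\cos2\pi t$ with $11t$ equal to
$$\vartheta,\ 1-\vartheta;\quad 1+\vartheta,\ 2-\vartheta;\quad 2+\vartheta;\quad 3-\vartheta;\quad 3+\vartheta,\ 4-\vartheta;\quad 4+\vartheta,\ 5-\vartheta;\quad 5+\vartheta.$$
These seven groups of values of $t$ lie in the intervals \eqref{eq:intervals} numbered $1$, $2$, $3$, $4$, $5$, $7$, $8$ respectively. This proves (ii).

Modulo $\fq_0$ we have $\beta\equiv G(2)=-156\equiv5$, a non-square modulo $7$. The norm to $\FF_7$ of $\beta$ modulo $\fq_1$ is the reduction of the integer $\prod_{i=1}^5G(2\cos(2\pi i/11))$. This integer is $\pm1$, because $1-\zeta$ is a unit when the order of $\zeta$ has two different prime factors. Among the five numbers $i/11$ only $2/11$ lies in \eqref{eq:intervals}. So four factors are negative and the product is $1$.
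\end{proof}

\begin{proposition}\label{prop:recip}
There is no $\xi\in L^*$ of square norm such that $L(\sqrt\xi)/L$ is unramified at the finite primes not dividing $77$, ramified at some prime above $7$, and split at the prime of degree one above $3$.
\end{proposition}

\begin{proof}
Given such a $\xi$, we compute the Hilbert symbols $(\xi,\beta)_v$. At the prime above $2$ the element $\xi$ is a square or $5$ times a square. Its norm is a square and the local degree is $11$, so it is a square. The norm condition also shows that $\xi$ has even valuation at the prime above $11$, and that $v_{\fq_0}(\xi)+5v_{\fq_1}(\xi)$ is even. Hence $\xi$ has odd valuation at both $\fq_0$ and $\fq_1$. By Lemma \ref{lem:beta}, $(\xi,\beta)_v=-1$ for $v=\fq_0$ and $(\xi,\beta)_v=1$ for every other place. This contradicts the product formula.
\end{proof}

\section{Small exponents}\label{sec:small}

Darmon and Granville \cite[Theorem 2]{DG} proved that $Ax^p+By^q=Cz^r$ has finitely many solutions in coprime integers when $ABC\neq0$ and $1/p+1/q+1/r<1$. In \eqref{eq:a} we can move powers of $7$ into $z$ until the coefficient is $7$ or $7^3$, so their theorem applies uniformly in $k$.

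\begin{lemma}\label{lem:small}
If one of the equations \eqref{eq:a}, \eqref{eq:b} has non-trivial primitive solutions for only finitely many primes $n$, then it has only finitely many non-trivial primitive solutions with $n\geq5$.
\end{lemma}

\begin{proof}
Every $n\geq5$ has a divisor $d$ which is $6$, $8$, $9$ or a prime at least $5$. By hypothesis finitely many $d$ occur, and $1/2+1/4+1/d<1$. So the three terms of the equation take finitely many values. As $|y|>1$, each set of values comes from finitely many solutions.
\end{proof}

\section{Primitive solutions of $x^2+7^{2k+1}z^4=y^n$}\label{sec:a}

\begin{theorem}\label{thm:a}
Equation \eqref{eq:a} has solutions with $z\neq0$ and $\gcd(x,7z)=1$ for only finitely many primes $n$.
\end{theorem}

Suppose not. Let $\cS$ be an infinite set of primes $n\geq29$, with a chosen solution for each. We freely replace $\cS$ by an infinite subset, and ``almost all $n$'' means all but finitely many $n\in\cS$. We often use the following remark: if a fixed algebraic integer is congruent, modulo a prime above each $n\in\cS$, to a number $a_n$ from a fixed finite set, then it equals $a_n$ for almost all $n$.

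To a solution we attach
$$\delta=7^k\rs,\qquad \eta=x+\delta z^2,\qquad u=\eta/\bar\eta\in T(\QQ).$$
Then $\eta\bar\eta=y^n$, $\gcd(\eta,\bar\eta)$ divides $2$, and $1-u=-2\delta z^2/\bar\eta$. Every prime $p\mid y$ splits in $K$, and for one prime $\fp$ above it
\begin{equation}\label{eq:val}
v_\fp(u)=nv_p(y)\quad(p\text{ odd}),\qquad v_\fp(u)=nv_2(y)-2\quad(p=2).
\end{equation}
At primes not dividing $y$ the number $u$ is a unit. If $y$ is even, we choose the sign of $x$ so that $v_\varpi(u)>0$.

\subsection{The Frey curve}

We use the following variant of the curves in \cite{Ell,DJ}:
$$E:\ Y^2=X^3+4\delta zX^2+2\delta\eta X,\qquad \Delta(E)=-2^9\delta^3\eta^2\bar\eta.$$
For any curve $Y^2=X^3+a_2X^2+a_4X$, the quantity $u=-4a_4/(a_2^2-4a_4)$ is a coordinate on $X_0(2)$ which is inverted by the Atkin--Lehner involution, and
\begin{equation}\label{eq:j}
j=\frac{64(4-u)^3}{u^2},\qquad j-1728=\frac{64(1-u)(u+8)^2}{u^2}.
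\end{equation}
For $E$ this is the number $u$ defined above.

The curve $E$ is $2$-isogenous to the quadratic twist by $2$ of its conjugate. It has good reduction outside $14y$. At odd primes dividing $y$ the reduction is multiplicative and $n\mid v(\Delta(E))$. Since $y>1$, the invariant $j(E)$ is not integral, so $E$ has no complex multiplication. At $\rs$ the reduction is potentially good and $v(\Delta(E))=3(2k+1)$, so inertia acts through a cyclic group of order $4$. As $7\equiv-1\pmod4$, the Weil group at $\rs$ acts absolutely irreducibly.

\begin{lemma}\label{lem:E0}
After shrinking $\cS$, there is an elliptic curve $E_0/K$ with a rational point of order $2$ such that $E[n]\simeq E_0[n]$ for all $n\in\cS$. It has good reduction outside $14$, and its coordinate on $X_0(2)$ is $u_0=\mu^b$, where $b\geq1$ is odd or $b=2$.
\end{lemma}

\begin{proof}
Fix a character $\kappa$ of $G_K$ of finite order such that $\kappa^c/\kappa$ is the character of $K(\sqrt2)$. For example, multiply the character of \cite{PV} by that of $K((-7)^{1/4})$. By \cite{Rib,KW}, the Tate module of $E$ twisted by $\kappa$ extends to the representation of $G_\QQ$ attached to a newform of weight $2$. By the main theorem of \cite{LeF}, its projective image modulo $n$ is $\mathrm{PGL}_2(\FF_n)$ for all $n$ beyond a bound depending only on $K$. The representation modulo $n$ has Serre weight $2$ and bounded conductor. So we may assume that it arises from one newform $f$ of weight $2$ for all $n\in\cS$, and $f$ has no complex multiplication.

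Let $\sigma$ be the compatible system of $f$, restricted to $G_K$ and twisted by $\kappa^{-1}$. The congruences with $E[n]$ show that $\sigma$ has rational traces. There are finitely many possibilities for the Weil representation of $E$ at $\rs$, so we may assume that it is constant. The congruences then show that it is also that of $\sigma$.

The system $\sigma$ occurs in the restriction of scalars to $K$ of the abelian variety of $f$ over the field cut out by $\kappa$. Let $B$ be a $K$-simple factor in which it occurs. By Faltings' theorem and the rationality of the traces, the Tate module of $B$ is a multiple of $\sigma$, and $D=\End_K(B)\otimes\QQ$ is a central division algebra over $\QQ$ of dimension $(\dim B)^2$. For $\ell\neq7$ the commutant of $D\otimes\QQ_\ell$ is generated by the Weil group at $\rs$, so it is $M_2(\QQ_\ell)$, as it is for $E$. Thus $D$ is $\QQ$ or a definite quaternion algebra. In the second case the surface $B$ would be geometrically isogenous to the square of a curve with complex multiplication, which is impossible. So $B=E_0$ is an elliptic curve. It has no complex multiplication, $E_0[n]\simeq E[n]$, and $E_0$ is geometrically isogenous to its conjugate, by a cyclic isogeny of some degree $d$.

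Choose a large prime $p$ inert in $K$ with $a_p(f)\neq0$. Composing the isogeny with the $p$-power Frobenius gives an endomorphism of degree $dp$ of the reduction of $E_0$. So the value of $\Tr^2/\det$ at $\Frob_p$ in the representation of $f$ is $a^2/dp$ for an integer $a\neq0$. In the same way $E$ gives $a'^2/2p$ with $a'^2\leq8p$. These are congruent modulo $n$, hence equal for almost all $n$, and $d=2e^2$. Dividing $E_0$ by the subgroup of order $e$ of the kernel, we may assume $d=2$. Then $E_0$ gives a point $u_0\in K$ on $X_0(2)$ with $u_0\bar u_0=1$.

At a prime not dividing $14$, $E_0[n]$ is unramified for infinitely many $n$, so $E_0$ has good reduction. At $\rs$ it has potentially good reduction and $v(\Delta(E_0))$ is odd. By \eqref{eq:j} and $j-1728=c_6^2/\Delta$, the number $u_0$ is a unit away from $2$, and the only odd prime at which $1-u_0$ has odd valuation is $\rs$. Hence $u_0=\mu^b$ with $b\neq0$, and $|U_{|b|}|$ is a power of $7$ times a square. Passing to the $2$-isogenous curve if necessary, we have $b\geq1$, and Lemma \ref{lem:lucas} applies.
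\end{proof}

\begin{lemma}\label{lem:conditions}
Let $p$ be an odd prime. For almost all $n$ the integer $y$ is even and prime to $pn$, the integer $z$ is prime to $11$, and $u$ is not an eleventh power in $K$.
\end{lemma}

\begin{proof}
Suppose $y$ is odd and $n$ is large. We work over the maximal unramified extension $R$ of $K_\varpi=\QQ_2$. The curve $E$ has potentially good reduction, hence so has $E_0$, and \eqref{eq:j} gives $b\leq6$. Moreover
$$R(E[3])=R(E[n])=R(E_0[n])=R(E_0[3]).$$
The degree of the $3$-torsion field is prime to $3$ exactly when $j$ is a cube, that is, when $3$ divides the valuation of the coordinate in \eqref{eq:j}. Since $u$ is a unit, $3\mid b$, and so $b=3$.

The two curves also have the same field of $X$-coordinates of $3$-torsion points, as this is the field fixed by the elements of order at most $2$. It is generated by the square roots of the ratios of the three numbers $j^{1/3}-12\zeta_3^i$; these numbers are proportional to the roots of the cubic resolvent of the $3$-division polynomial. If the coordinate is $\lambda^3$, we may take $j^{1/3}=4(4-\lambda^3)/\lambda^2$, and then
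$$j^{1/3}-12=4(1-\lambda)(\lambda+2)^2/\lambda^2.$$
So the field is generated by the square roots of the ratios of the numbers $1-\zeta_3^i\lambda$. For $E_0$ we have $\lambda=\mu$ and all three are units. For $E$ two are units, and the third has the odd valuation $v(1-u)=1+2v_2(z)$. The fields are therefore different. This contradiction shows that $y$ is even.

Now $v_\varpi(j(E))=16-2nv_2(y)$ is negative and prime to $n$, so inertia acts on $E[n]$ with order divisible by $n$. Hence $E_0$ has potentially multiplicative reduction at $\varpi$, so $b>6$ and $b$ is odd.

If an odd prime $q$ divides $y$ and $\fq\mid q$, then $a_\fq(E_0)\equiv\pm(q+1)\pmod n$, also when $q=n$ \cite[Proposition 3]{KO}. But $a_\fq(E_0)$ is even and at most $2\sqrt q$ in absolute value. For large $n$ this excludes $q=p$ and $q=n$.

Suppose $11\mid z$. At a prime above $11$ we have $j(E)\equiv1728$, so $E$ has trace zero, and therefore so has $E_0$. The supersingular invariants in characteristic $11$ are $0$ and $1728$, so $u_0\equiv4$, $1$ or $-8$. These are squares modulo $11$. But $\mu=2/\bar\varpi^2$ is a non-square and $b$ is odd, a contradiction.

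Finally, the numerator of $u$ is $\eta/2$. If $u$ is an eleventh power, then $y^n/4$ is one too. By \cite{DG} this happens for only finitely many solutions.
\end{proof}

From now on we assume that $y$ is even, $11\nmid yz$, $n\nmid y$, and $u$ is not an eleventh power.

\subsection{The Frey motive}

Let $Y\subset T^{11}$ be the open set on which
$$h=\frac{(1-x_1)\cdots(1-x_{11})}{1-x_1\cdots x_{11}}$$
has neither zero nor pole. The function $h$ is invariant under the simultaneous inversion of the $x_i$, so it is defined over $\QQ$. Let $m:Y\to T\setminus\{1\}$ be the product map and $\cL_h$ the rank one $\QQ_\ell$-sheaf of the double cover given by $\sqrt h$. We put $\cV=R^{10}m_!\cL_h$, and let $\rho_\ell$ be the representation of $G_\QQ$ on the stalk of $\cV$ at $u$.

\begin{lemma}\label{lem:local}
Let $\ell$ be odd. The representation $\rho_\ell$ has dimension $11$ and is pure of weight $10$ at almost all primes. It has a stable lattice with the following properties at primes $p\neq\ell$.
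\begin{enumerate}[(i)]
\item If $p\nmid14y$, it is unramified at $p$.
\item Inertia at $7$ acts through a cyclic group of order $4$.
\item If $p\mid y$, inertia acts tamely and a generator acts as $\gamma^e$. Here $\gamma$ is a unipotent automorphism of the lattice with a single Jordan block modulo $\ell$, and $e=nv_p(y)$ for odd $p$, $e=nv_2(y)-24$ for $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $K$ we identify $T$ with $\mathbb G_m$ and put $x_i=4t_i$ and $s=\prod t_i$. Over $\ZZ[1/\ell]$, the equation $v^2-v+t=0$ defines an \'etale double cover of $\{t(1-4t)\neq0\}$, which away from $2$ is given by $\sqrt{1-4t}$. Let $\cL$ be its rank one sheaf. Let $\cK=R^{10}s_!\cL^{\boxtimes11}$, a sheaf on
$$U=\operatorname{Spec}\ZZ[1/\ell][s,s^{-1},(1-4^{11}s)^{-1}].$$
Over $K$, the sheaf $\cV$ is the quadratic twist of $\cK$ by $1-4^{11}s$.

In characteristic $2$, $\cK$ is the Kloosterman sheaf of rank $11$ \cite[Th\'eor\`eme 7.4]{Del}. In odd characteristic it is, up to a constant twist, the hypergeometric sheaf of type $(11,11)$ formed from eleven trivial and eleven quadratic characters \cite[Theorem 8.4.2]{Katz}, and it is pure of weight $10$. In both cases the cohomology of each fibre has dimension $11$ and is concentrated in degree $10$. The map $s$ is smooth and affine. By Gabber's affine Lefschetz theorem and duality \cite[\S2]{Ill}, the pull-back of $\cK$ to a trait has no non-zero section supported at the closed point. So the specialization maps of $\cK$ are injective, hence bijective, and $\cK$ is lisse on $U$.

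Let $\gamma_0,\gamma_1,\gamma_\infty$ be the local monodromies of $\cK$ at $s=0,4^{-11},\infty$ in characteristic zero, with product $1$. By \cite[Theorem 8.4.2]{Katz} and specialization, $\gamma_0$ and $-\gamma_\infty$ are unipotent and $\gamma_1$ is a reflection of order $2$. Choose a lattice in $\cV$ stable under $\pi_1(T\setminus\{1\})$. If $\gamma_0$ fixed a plane modulo $\ell$, some non-zero vector would be fixed by $\gamma_0$ and $\gamma_1$, hence by $\gamma_\infty$, which is impossible. So $\gamma_0$ has a single Jordan block modulo $\ell$.

Our point is $s=u/4^{11}$. We apply Abhyankar's lemma along the divisors $s=0$ and $4^{11}s=1$. At a prime $\fp$ as in \eqref{eq:val}, the number $1-u$ is a square and a generator of tame inertia acts as $\gamma_0^{v_\fp(s)}$. This gives (iii). At a prime $\fp\nmid y$ it acts as $(-\gamma_1)^{v_\fp(1-u)}$. The exponent is even except at $\rs$, where it is odd. This gives (i), and also (ii) because $7$ ramifies in $K$.
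\end{proof}

By the trace formula, for almost all primes $p$,
\begin{equation}\label{eq:trace}
\Tr\rho_\ell(\Frob_p)=\sum_{P\in Y(\FF_p),\ m(P)=u}\left(\frac{h(P)}p\right),
\end{equation}
and similarly for the powers of $\Frob_p$. So the characteristic polynomials are rational and independent of $\ell$. By purity, the semisimplification of $\rho_\ell$ is polarized.

At $p=2$ the subspaces stable under inertia are the spaces $W_r=\ker(\gamma-1)^r$. A Frobenius element acts on $W_r$ with eigenvalues $\alpha,2\alpha,\dots,2^{r-1}\alpha$ for some $\alpha$, and the polarization forces $\alpha=\pm1$. Thus
\begin{equation}\label{eq:det}
\det(\Frob_2\mid W_r)=\pm2^{r(r-1)/2}.
\end{equation}

\begin{lemma}\label{lem:cris}
For odd $\ell$, the representation $\rho_\ell$ is absolutely irreducible on every open subgroup and has Hodge--Tate weights $0,\dots,10$. It is crystalline if $\ell\nmid14y$.
\end{lemma}

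\begin{proof}
Take an equivariant smooth projective compactification $X$ of the double cover of $m^{-1}(u)$, with strict normal crossings boundary $\bigcup D_i$. By purity, $\rho_\ell$ is the anti-invariant part of the kernel of $H^{10}(X)\to\bigoplus H^{10}(D_i)$. Hence it is de Rham, it is crystalline for almost all $\ell$, and its weights are given by Hodge numbers. These belong to a variation of Hodge structure of weight $10$ and rank $11$, with types between $(10,0)$ and $(0,10)$. One local monodromy is a single unipotent block, so the limit mixed Hodge structure \cite{Sch} shows that each type occurs once. Thus the $\rho_\ell$ form a weakly compatible system with weights $0,\dots,10$.

A non-zero subrepresentation is some $W_r$, and its determinant is $\epsilon^{-a}$ times a character of finite order. Purity gives $a=5r$, while \eqref{eq:det} gives $a=r(r-1)/2$. So $r=11$. The restriction to an open subgroup is semisimple and contains a single unipotent block, so it is irreducible too.

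By Proposition \ref{prop:pot} the system is automorphic over a totally real Galois field. By soluble descent it is automorphic over the fixed field of a decomposition group at $\ell$. This field has a place with completion $\QQ_\ell$. If $\ell\nmid14y$, the cusp form is unramified there by Lemma \ref{lem:local}(i), applied to another member of the system. So $\rho_\ell$ is crystalline.
\end{proof}

For $\xi$ in a number field, let $\chi_\xi$ denote the quadratic character given by $\sqrt\xi$.

\begin{lemma}\label{lem:mod11}
Let $\lambda^{11}=u$ and $\xi_u=(1-\lambda)^{11}/(1-u)\in L_u$. Then $\bar\rho_{11}\simeq\Ind_{L_u}^\QQ\chi_{\xi_u}$. Moreover:
\begin{enumerate}[(i)]
\item the group $\bar\rho_{11}(G_{\QQ(\zeta_{11})})$ is adequate, and $\zeta_{11}$ is not in the field $\Omega$ cut out by $\bar\rho_{11}$;
\item the characteristic polynomial of $\bar\rho_{11}(\Frob_3)$ is $(X-1)(X^{10}-1)$;
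\item $\rho_{11}$ is ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\xi_u$ has norm $1$. So the induced representation acts by signed permutation matrices with an even number of minus signs, and the permutations form the affine group of $\FF_{11}$. With $v=\lambda+\lambda^{-1}$ we have
$$\xi_u=(v-2)^5/\Psi_{11}(v).$$
If $\lambda=e^{2\pi it}$, then $\Psi_{11}(v)=\sin(11\pi t)/\sin(\pi t)$. The eleven choices of $\lambda$ give one value of $t$ in each interval $(i/11,(i+1)/11)$. So $\xi_u$ has conjugates of both signs, and complex conjugation acts as a non-scalar diagonal matrix. Since $2$ is a primitive root modulo $11$, the group $A\simeq(\ZZ/2)^{10}$ of even sign changes is irreducible under translations. The image therefore contains $A$, and the induced representation is absolutely irreducible, even on $G_M$.

The cyclic shift of the coordinates preserves $h$ and $m$. Its fixed points in $m^{-1}(u)$ are the points $(\lambda,\dots,\lambda)$, where $h=\xi_u$. Modulo $11$ only fixed points contribute to \eqref{eq:trace}, so $\bar\rho_{11}$ and the induced representation have the same trace. Hence the latter occurs in $\bar\rho_{11}$ with multiplicity $1$ modulo $11$, and they are isomorphic.

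(i) The largest abelian subfield of $\Omega$ is the real field $M$, so $\zeta_{11}\notin\Omega$. On $G_{\QQ(\zeta_{11})}$ we have $\nu=\chi_K\neq1$, so its image $H$ is an extension of the dihedral group $D$ of order $22$ by $A$. The group $A$ spans the diagonal matrices. The elements above the involutions of $D$ are semisimple, and any two indices are exchanged by such an involution. So the semisimple elements span $M_{11}(\FF)$. Clearly $H^1(H,\FF)=0$. Finally $H^1(H,M_{11}(\FF)/\FF)=H^1(D,\FF^{11}/\FF)$. This vanishes because $H^1(D,\FF^{11})=0$ by Shapiro's lemma, and $H^2(D,\FF)=0$ since an involution acts as $-1$ on $H^2(\ZZ/11,\FF)$.

(ii) The prime $3$ is inert in $K$, so $3\nmid y$. Frobenius fixes one root $\lambda\in T(\QQ_3)$ and permutes the other ten cyclically. It suffices to show that the corresponding $\xi_u$ is a square in $\QQ_3$. We have
$$\Psi_{11}(v)=v^5+v^4-4v^3-3v^2+3v+1.$$
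If $v\equiv0$ or $1\pmod3$, then $\xi_u\equiv1\pmod3$. If $v\equiv2$, then $\Psi_{11}(v)\equiv-1$ and $v+2$ is a square. As $v^2-4$ is $-7$ times a square, $\xi_u$ is $7$ times a square, hence a square.

(iii) Since $11\nmid yz$, the conjugates of $\xi_u$ are units above $11$. So the image of inertia at $11$ embeds in the affine group, of order $110$, and its eigenvalues lie in $\FF_{11}$. Now apply Lemmas \ref{lem:cris} and \ref{lem:ord}.
\end{proof}

The descent from $K$ to $\QQ$ is essential here. Over $K(\zeta_{11})$ the dihedral group becomes cyclic and the image is not adequate.

\begin{lemma}\label{lem:automorphic}
There is a cusp form $\Pi_u$ over $\QQ$ with $\rho_\ell\simeq r_\ell(\Pi_u)$ for all odd $\ell$.
\end{lemma}

\begin{proof}
Choose an imaginary quadratic field $F_0\not\subset\Omega(\zeta_{11})$ in which $11$ splits. By \cite[Lemma 4.1.2]{CHT} there is a totally real soluble Galois field $F^+$, linearly disjoint from $F_0\Omega(\zeta_{11})$, whose completions above $11$ contain those of $\Omega$. Put $F=F^+F_0$. Then Lemma \ref{lem:mod11}(i) remains true over $F$, and the places of $F$ above $11$ split completely in the CM field $FL_u$.

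By \cite[Lemma A.2.5]{BLGGT} there is an algebraic $11$-adic character $\psi$ of $G_{FL_u}$ with $\psi\psi^c=\epsilon^{-10}$ and the following property. At the eleven places above any given $11$-adic place of $F$, it agrees on an open subgroup of inertia with $1,\epsilon^{-1},\dots,\epsilon^{-10}$, in some order. We have $\bar\psi\bar\psi^c=1$, so after multiplying by a Teichm\"uller lift we may assume $\bar\psi=\chi_{\xi_u}$.

Then $\rho'=\Ind_{FL_u}^F\psi$ is a polarized, ordinary, potentially crystalline lift of $\bar\rho_{11}|_{G_F}$. Over the CM field $FM$ it is irreducible and induced from the cyclic extension $FML_u$. So it is automorphic over $FM$ by \cite{AC}, and over $F$ by soluble descent. Proposition \ref{prop:lift} shows that $\rho_{11}|_{G_F}$ is automorphic, and we descend to $\QQ$. The other $\ell$ follow by compatibility.
\end{proof}

In particular, for $p\nmid14y$ the polynomial $P_p(\Pi_u)$ has integer coefficients and lies in a finite set depending only on $p$.

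\begin{lemma}\label{lem:irred}
For almost all $n$, the representation $\bar\rho_n$ is unramified outside $14n$ and absolutely irreducible on $G_{K(\zeta_n)}$.
\end{lemma}

\begin{proof}
We reduce the lattice of Lemma \ref{lem:local}. The first claim follows from $\gamma^n\equiv1\pmod n$. Since $n\nmid24$, inertia at $2$ acts modulo $n$ with a single Jordan block. A non-zero subspace stable under $G_{K(\zeta_n)}$ is therefore the reduction of some $W_r$. Being the only such subspace of its dimension, it is stable under $G_\QQ$.

By Lemma \ref{lem:cris} and \cite{FL}, its determinant is $\bar\epsilon^{-a}\psi$, where $0\leq a\leq55$ and $\psi$ is unramified outside $7$. By Lemma \ref{lem:local}(ii), $\psi^4=1$. Now \eqref{eq:det} gives $2^{4a}\equiv2^{2r(r-1)}\pmod n$, so $a=r(r-1)/2$ for large $n$. Also $3^{4a}$ is congruent to the fourth power of a product of $r$ roots of $P_3(\Pi_u)$. For large $n$ this is an equality, and $a=5r$. Hence $r=11$.
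\end{proof}

\begin{lemma}\label{lem:limit}
There is an $11$-adic representation $r$ of $G_\QQ$ of dimension $11$, crystalline and ordinary at $11$, whose reduction has the following properties.
\begin{enumerate}[(a)]
\item If $\nu(g)=1$, all eigenvalues of $\bar r(g)$ are $\pm1$.
\item If $\nu(g)\neq1$, then $\Tr\bar r(g)=\pm1$.
\item $\det\bar r=\nu^5$.
\item It is unramified outside $\{2,7,11\}$. Inertia at $2$ acts unipotently. Inertia at $7$ acts tamely, with image of order divisible by $4$.
\item The characteristic polynomial of $\bar r(\Frob_3)$ is $(X-1)(X^{10}-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{prop:lower} gives $\bar\rho_n|_{G_K}\simeq\bar r_n(\Pi)$ for a cusp form $\Pi$ over $K$, unramified outside $14$ and tamely ramified. Its conductor is bounded, so we may assume that $\Pi$ does not depend on $n$. The polynomials $P_\fp(\Pi)$ and $P_{\bar\fp}(\Pi)$ are congruent modulo infinitely many primes, hence equal. So $\Pi^c\simeq\Pi$, and by \cite{AC} $\Pi$ is the base change of some $\Pi_0$. The dual of $\Pi_0$ is $\Pi_0$ or $\Pi_0\otimes\chi_K$. The second case would make the odd character $\chi_K$ the square of the central character. So $\Pi_0$ is a cusp form over $\QQ$.

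After twisting $\Pi_0$ by $\chi_K$ if necessary and shrinking $\cS$, we have $\bar\rho_n\simeq\bar r_n(\Pi_0)$ for all $n\in\cS$. By Lemma \ref{lem:conditions}, for each $p\nmid14$ it follows that
$$P_p(\Pi_0)=P_p(\Pi_u)\quad\text{for almost all }n.$$
Put $r=r_{11}(\Pi_0)$. Taking $p=11$ and $p=3$ and using Lemma \ref{lem:mod11}, we see that $r$ is ordinary and satisfies (e). Properties (a), (b), (c) hold for every $\bar\rho_{11}$, by its description through signed affine permutations. So they hold for $\bar r$ on Frobenius elements, and everywhere by Chebotarev's theorem. Property (d) follows from the inertial types of $\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}

We show that the representation of Lemma \ref{lem:limit} does not exist. The group $\Gamma=\bar r(G_M)$ acts semisimply, so it has no non-trivial normal $11$-subgroup. By (a), its order is divisible by no prime other than $2$ and $11$, and its Sylow $2$-subgroups are elementary abelian. By Burnside's theorem it is soluble. Its Fitting subgroup $A$ is thus a $2$-group containing its own centralizer, so $A$ is the Sylow $2$-subgroup. The $11$-group $\Gamma/A$ acts faithfully on $A$, hence on the set of at most eleven characters of $A$ occurring in $\bar r$. There are two cases.

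\medskip
\noindent\textbf{Case $\Gamma=A$.}
The image of $\bar r$ has order prime to $11$, so $\bar r$ is unramified at $2$. Let $M_5=\QQ(\zeta_{11})^+\subset M$. Then $P=\bar r(G_{M_5})$ is a normal $2$-subgroup of the image, of index dividing $5$. The field $M_5$ has narrow class number one and a single prime above each of $7$ and $11$. So all its quadratic extensions unramified at the other finite primes lie in $M_5(\rs,\sqrt{-11})$. An element of order $5$ therefore acts trivially on the Frattini quotient $P/\Phi(P)$, and hence on $P$. Thus $P$ is a direct factor of the image, and we obtain a surjection $G_\QQ\to P$.

The quotient $P/\Phi(P)$ factors through $\Gal(\QQ(\rs,\sqrt{-11})/\QQ)$. This group is generated by complex conjugation and $\Frob_3$, so their images $a,b$ generate $P$. We have $a^2=1$, and $b^2=1$ by (e). Hence $\Phi(P)=\langle(ab)^2\rangle$, and every element of $b\,\Phi(P)$ has square $1$. A generator of tame inertia at $7$ acts on $\QQ(\rs,\sqrt{-11})$ as $\Frob_3$ does, so its image lies in $b\,\Phi(P)$. This contradicts (d).

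\medskip
\noindent\textbf{Case $\Gamma/A\simeq\ZZ/11$.}
Now $A$ has eleven distinct eigenlines. We index them by $\FF_{11}$ so that $G_M$ acts by translations. Then $G_\QQ$ acts by affine maps, and the linear part is trivial on $G_M$. If $g$ has trivial linear part, some element of $gG_M$ fixes no line and has trace zero, so $\nu(g)=1$ by (b). The linear part is therefore $\nu^e$ with $e\in\{1,3,7,9\}$.

Let $L'$ be the field of degree $11$ fixed by the stabilizer of a line. By (a) and (b) the stabilizer acts on this line by $\pm1$. Thus
$$\bar r\simeq\Ind_{L'}^\QQ\chi_\xi\qquad\text{for some }\xi\in L'^*,$$
and $\xi$ has square norm by (c). We claim that $L'\simeq L$.

Over $M'=K(\zeta_{11})$ we have $L'M'=M'(\alpha^{1/11})$, where the class of $\alpha$ modulo eleventh powers lies in the eigenspace of the odd character $\omega\nu^{-e}=\omega^{1-e}\chi_K$. Inertia at $7$ permutes the lines through a group of order $2$, so this extension is unramified outside $2$ and $11$. Suppose $e\neq1$. The character is then non-trivial on the decomposition groups at $2$ and $11$, so $(\alpha)$ is the eleventh power of an ideal. The relative class number of $\QQ(\zeta_{77})$ is $1280$ \cite[Tables]{Was}, so the odd eigenspaces of the class group of $M'$ have no $11$-torsion. The only odd character occurring in the units modulo eleventh powers is $\omega$. Hence $\alpha$ is an eleventh power, which is false.

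So $e=1$. We may take $\alpha\in T(\QQ)$ to be a unit outside $2$ and $11$, and $L'\simeq L_\alpha$. Suppose the valuation of $\alpha$ at a prime above $11$ is not divisible by $11$. Then $L'\otimes\QQ_{11}=\QQ_{11}(\alpha^{1/11})$ is a field of odd degree, in which $\xi$ is a square because its norm is. So $\bar r|_{G_{\QQ_{11}}}$ is the space of functions on the eleventh roots of $\alpha$. Its only stable plane consists of the affine functions, and the twist of this plane by $\omega$ is the Kummer extension of $\alpha$. On the other hand, $r$ is ordinary and crystalline, so locally it contains a crystalline plane with weights $0,1$. Since $\bar r$ is irreducible, it is the reduction of any stable lattice. The Kummer extension is therefore finite flat, which forces $11$ to divide the valuation of $\alpha$ \cite[\S2.8]{Ser}. This contradiction shows that $\alpha$ is a power of $\mu$ up to eleventh powers, and proves the claim.

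By (d), the extension $L(\sqrt\xi)/L$ is unramified at the finite primes not dividing $77$. It is ramified above $7$, because inertia at $7$ has image of order divisible by $4$ but permutes the lines through a group of order $2$. By (e) we have $\Tr\bar r(\Frob_3)=1$, so the prime of degree one above $3$ splits. This contradicts Proposition \ref{prop:recip}, and Theorem \ref{thm:a} follows. \qed

\section{Primitive solutions of $7x^2+z^4=y^n$}\label{sec:b}

For equation \eqref{eq:b} the Frey curve is sufficient.

\begin{theorem}[Pacetti--Villagra Torcomian \cite{PV}]\label{thm:b}
For all sufficiently large primes $n$, equation \eqref{eq:b} has no solution with $x\neq0$ and $\gcd(7x,z)=1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:a} and \ref{thm:b} and Lemma \ref{lem:small}, equations \eqref{eq:a} and \eqref{eq:b} have finitely many non-trivial primitive solutions with $z\neq0$ and $n\geq5$. By Lemma \ref{lem:split}, a non-trivial solution of \eqref{eq:main} is determined by one of these together with $s=v_7(y)$. Increasing $s$ by $2$ replaces $(x,y,k)$ by $(7^nx,7^2y,k+n)$.
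\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
For $n\geq5$, Theorem \ref{thm:main} shows that $z^{2m}$ lies in a finite set independent of $m$. For $n=3,4$, Lemma \ref{lem:split} leads to finitely many equations of signature $(2,8,n)$, in which the base of the eighth power is $z^m$ times a power of $7$. Since $1/2+1/8+1/3<1$, the same conclusion follows from \cite{DG}. For large $m$ this forces $z=\pm1$. The last assertion is then \cite[Theorem 1]{BS}.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[AC89]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton, 1989.

\bibitem[BLGGT14]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, Potential automorphy and change of weight, \emph{Ann. of Math.} 179 (2014), 501--609.

\bibitem[BG19]{BG} R. Bellovin and T. Gee, $G$-valued local deformation rings and global lifts, \emph{Algebra Number Theory} 13 (2019), 333--378.

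\bibitem[BS23]{BS} M. A. Bennett and S. Siksek, Differences between perfect powers: prime power gaps, \emph{Algebra Number Theory} 17 (2023), 1789--1846.

\bibitem[BCDF26]{BCDF} N. Billerey, I. Chen, L. Dieulefait and N. Freitas, Legendre descent for generalized Fermat equations, arXiv:2612.35775.

\bibitem[BHV01]{BHV} Yu. Bilu, G. Hanrot and P. M. Voutier, Existence of primitive divisors of Lucas and Lehmer numbers, \emph{J. Reine Angew. Math.} 539 (2001), 75--122.

\bibitem[BMS06]{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, Classical and modular approaches to exponential Diophantine equations II, \emph{Compos. Math.} 142 (2006), 31--62.

\bibitem[Car14]{Car} A. Caraiani, Monodromy and local-global compatibility for $l=p$, \emph{Algebra Number Theory} 8 (2014), 1597--1646.

\bibitem[CS09]{CS} I. Chen and S. Siksek, Perfect powers expressible as sums of two cubes, \emph{J. Algebra} 322 (2009), 638--656.

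\bibitem[Clo90]{Clo} L. Clozel, Motifs et formes automorphes, in \emph{Automorphic forms, Shimura varieties, and $L$-functions I}, Academic Press, 1990, 77--159.

\bibitem[CHT08]{CHT} L. Clozel, M. Harris and R. Taylor, Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations, \emph{Publ. Math. IH\'ES} 108 (2008), 1--181.

\bibitem[Dar00]{Dar} H. Darmon, Rigid local systems, Hilbert modular forms, and Fermat's last theorem, \emph{Duke Math. J.} 102 (2000), 413--449.

\bibitem[DG95]{DG} H. Darmon and A. Granville, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$, \emph{Bull. London Math. Soc.} 27 (1995), 513--543.

\bibitem[Del77]{Del} P. Deligne, Applications de la formule des traces aux sommes trigonom\'etriques, in \emph{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DJ09]{DJ} L. Dieulefait and J. Jim\'enez Urroz, Solving Fermat-type equations via modular $\QQ$-curves over polyquadratic fields, \emph{J. Reine Angew. Math.} 633 (2009), 183--195.

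\bibitem[Ell04]{Ell} J. S. Ellenberg, Galois representations attached to $\QQ$-curves and the generalized Fermat equation $A^4+B^2=C^p$, \emph{Amer. J. Math.} 126 (2004), 763--787.

\bibitem[FL82]{FL} J.-M. Fontaine and G. Laffaille, Construction de repr\'esentations $p$-adiques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 547--608.

\bibitem[GPV21]{GPV} F. Golfieri, A. Pacetti and L. Villagra Torcomian, On the equation $x^2+dy^6=z^p$ for square-free $1\leq d\leq20$, arXiv:2109.07291.

\bibitem[GHT17]{GHT} R. Guralnick, F. Herzig and P. H. Tiep, Adequate subgroups and indecomposable modules, \emph{J. Eur. Math. Soc.} 19 (2017), 1231--1291.

\bibitem[Ill03]{Ill} L. Illusie, Perversit\'e et variation, \emph{Manuscripta Math.} 112 (2003), 271--295.

\bibitem[Kat90]{Katz} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton, 1990.

\bibitem[KW09]{KW} C. Khare and J.-P. Wintenberger, Serre's modularity conjecture I, II, \emph{Invent. Math.} 178 (2009), 485--586.

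\bibitem[Kou18]{Kou} A. Koutsianas, An application of the modular method and the symplectic argument to a Lebesgue--Nagell equation, arXiv:1811.10118.

\bibitem[KO92]{KO} A. Kraus and J. Oesterl\'e, Sur une question de B. Mazur, \emph{Math. Ann.} 293 (1992), 259--275.

\bibitem[LeF16]{LeF} S. Le Fourn, Surjectivity of Galois representations associated with quadratic $\QQ$-curves, \emph{Math. Ann.} 365 (2016), 173--214.

\bibitem[PV22]{PV} A. Pacetti and L. Villagra Torcomian, $\QQ$-curves, Hecke characters and some Diophantine equations, \emph{Math. Comp.} 91 (2022), 2817--2865.

\bibitem[Rib04]{Rib} K. A. Ribet, Abelian varieties over $\QQ$ and modular forms, in \emph{Modular curves and abelian varieties}, Progr. Math. 224, Birkh\"auser, 2004, 241--261.

\bibitem[Sch73]{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, \emph{Invent. Math.} 22 (1973), 211--319.

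\bibitem[Ser87]{Ser} J.-P. Serre, Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline\QQ/\QQ)$, \emph{Duke Math. J.} 54 (1987), 179--230.

\bibitem[Tho12]{Tho12} J. A. Thorne, On the automorphy of $l$-adic Galois representations with small residual image, \emph{J. Inst. Math. Jussieu} 11 (2012), 855--920.

\bibitem[Tho17]{Tho17} J. A. Thorne, A $2$-adic automorphy lifting theorem for unitary groups over CM fields, \emph{Math. Z.} 285 (2017), 1--38.

\bibitem[Was97]{Was} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
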